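\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\Err}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ordering the counts of self-conjugate core partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $sc_t(n)$ be the number of self-conjugate $t$-core partitions of $n$. Alpoge proved that $sc_{t+2}(n)>sc_t(n)$ for fixed $t\geq 9$ and large $n$. We determine all pairs $(s,t)$ such that $sc_s(n)<sc_t(n)$ for all large $n$. In particular $sc_{t+1}(n)<sc_t(n)$ for even $t\geq 14$, and $14$ is best possible. We prove this inequality uniformly in $t$ for all $n\geq 10^7$. We also prove the odd monotonicity conjecture of Hanusa and Nath for all $n\geq 10^5$ ($n\geq 10^7$ if $t=9$), after removing one value of $t$ at which it is false. Finally, for each odd $d\geq 3$ and large $n$, the difference $sc_{t+d}(n)-sc_t(n)$ changes sign exactly once as $t\geq 8$ runs over the even integers, and we locate the change.
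\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible characters of $S_n$ are labelled by the partitions of $n$. A character splits on the alternating group when its label is self-conjugate, and it has defect zero at a prime $p$ when its label is a $p$-core. One is thus led to count the self-conjugate $t$-cores of $n$, and to ask how the count varies with $t$.

Earlier work on this question compares $t$ with $t+2$, either for fixed $t$ and large $n$ or for $t$ proportional to $n$. Here we compare any two indices. The new difficulty is that the counts for $2k$ and $2k+1$ have the same order of magnitude, so that their order is decided by arithmetic. For the two basic comparisons involving an odd index we then let $t$ vary over its whole range, with a numerical threshold for $n$.

\section{Preliminaries}

The \emph{hook} of a box in a Young diagram consists of that box, the boxes to its right, and the boxes below it. Its cardinality is the \emph{hook length}.

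\begin{defn}
A partition is a \emph{$t$-core} if $t$ divides no hook length, and is \emph{self-conjugate} if its diagram equals its transpose. We write $c_t(n)$, $sc(n)$ and $sc_t(n)$ for the numbers of partitions of $n$ that are respectively $t$-cores, self-conjugate, and both.
\end{defn}

Stanton conjectured that $c_t(n)\leq c_{t+1}(n)$ for $4\leq t\neq n-1$. Anderson \cite{anderson} proved this for fixed $t$ and large $n$, Kim and Rouse \cite{kimrouse} gave explicit bounds, and Tyler \cite{tyler} proved the conjecture in full.

Hanusa and Nath \cite{hanusanath} proposed two self-conjugate analogues, one for each parity of $t$. The odd one asserts that $sc_{t+2}(n)>sc_t(n)$ for $n\geq 56$ and odd $t$ with $9\leq t\leq n-17$, and they treated the range $t>n/3$. The work closest to ours is that of Alpoge \cite{alpoge}, whose main theorem is that $sc_{t+2}(n)>sc_t(n)$ for $n\gg_t 1$ when $t\geq 9$ or $t=6,8$. He also proved this for $t=4$, ineffectively, and showed that it fails for $t=7$.

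\section{Main results}

We write $A\ll B$ or $A=O(B)$ if $|A|\leq CB$ for a constant $C$, with subscripts recording what $C$ may depend on. We put $e(x):=e^{2\pi ix}$, and $\sigma(j)$ is the sum of the divisors of $j$.

Our first result extends Alpoge's theorem to all pairs of indices.

\begin{thm}[Cf.\ Theorem 2 of Alpoge \cite{alpoge}]\label{pairs}
Let $s,t\geq 2$ be distinct. Then $sc_s(n)<sc_t(n)$ for all sufficiently large $n$ if and only if one of the following holds:
\begin{itemize}
\item $\lfloor s/2\rfloor<\lfloor t/2\rfloor$, and $t=6$, $t=8$ or $t\geq 10$;
\item $t\geq 14$ is even and $s=t+1$.
\end{itemize}
For even $t\leq 12$ the difference $sc_{t+1}(n)-sc_t(n)$ takes both signs infinitely often.
\end{thm}

The threshold for $n$ is effective unless $t=6$, where we quote a result resting on Siegel's bound. (We make no use of the recently announced exclusion of Landau--Siegel zeros \cite{siegel}.) In the second case of the theorem it is an absolute number.

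\begin{thm}\label{stepone}
Let $n\geq 10^7$, and let $t$ be even with $14\leq t\leq n-1$ and $t\neq n-3$. Then
\[ sc_{t+1}(n)<sc_t(n). \]
\end{thm}

For even $t=n-3$ or $t\geq n$ the two sides are equal, so the range of $t$ is optimal. The same method applies to the odd monotonicity conjecture.

\begin{thm}[Cf.\ Conjecture 1.2 of Hanusa--Nath \cite{hanusanath}]\label{steptwo}
Let $t$ be odd with $9\leq t\leq n-17$ and $t\neq n-18$. Suppose that $n\geq 10^5$, and that $n\geq 10^7$ if $t=9$. Then
\[ sc_{t+2}(n)>sc_t(n). \]
\end{thm}

The value $t=n-18$ is allowed in \cite{hanusanath}, but it gives equality, because $sc(18)=sc(16)=5$. Theorem \ref{steptwo} does not settle the corrected conjecture completely. What remains is a finite computation, for $56\leq n<10^5$ and for $t=9$, $n<10^7$, which we have not carried out.

For an odd prime $p$, the group $A_n$ has $\frac12c_p(n)+\frac32sc_p(n)$ blocks of defect zero \cite{hanusanath}. So Theorem \ref{steptwo} and Tyler's theorem give the following at once.

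\begin{cor}[Cf.\ Conjecture 4.1 of Hanusa--Nath \cite{hanusanath}]
If $n\geq 10^5$ and $11\leq p<p'\leq n-17$ are primes, then $A_n$ has fewer $p$-blocks of defect zero than $p'$-blocks of defect zero.
\end{cor}

Unlike the steps $1$ and $2$, the larger odd steps do not keep one sign as $t$ grows.

\begin{thm}\label{crossing}
For each odd $d\geq 3$ there is a constant $\theta_d>0$ with the following property. For $n\gg_d 1$ there is a number $T=(\theta_d+o(1))\sqrt n$ such that, for even $t$ with $8\leq t\leq n-d$ and $t\neq n-d-2$,
\[ sc_{t+d}(n)>sc_t(n)\ \text{ if } t<T,\qquad sc_{t+d}(n)<sc_t(n)\ \text{ if } t>T. \]
\end{thm}

The constant is given in \eqref{theta}, and $\theta_3\approx 2.74$. Thus for large $n$ we have the single chain
\[ sc_{15}(n)<sc_{14}(n)<sc_{17}(n)<sc_{16}(n)<sc_{19}(n)<sc_{18}(n)<\cdots, \]
which first breaks at an index asymptotic to $\theta_3\sqrt n$.

For bounded $t$ we use the circle method, as in \cite{anderson,alpoge}. For large $t$ we follow the strategy of Tyler \cite{tyler} for ordinary cores. From him we take the use of the invariant $(\Im\tau)^{1/4}|\eta(\tau)|$ on the minor arcs, and the idea of estimating a difference directly at the saddle point for $n-t$. All decimal constants below are values of elementary functions or of rapidly convergent series.

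\section{Proofs}

Throughout, $t=2k+\epsilon$ with $\epsilon\in\{0,1\}$, and
\[ \kappa:=\frac k2,\qquad M:=n+\frac{t^2-1}{24},\qquad P_t(n):=\frac{(\pi/t)^{\kappa}M^{\kappa-1}}{\Gamma(\kappa)}. \]
For $\kappa>1$ and $z=y+ix$ with $y>0$, Hankel's formula gives $P_t(n)=\frac12\int_\R (tz)^{-\kappa}e^{\pi Mz}\,dx$.

Let $X(q):=\prod_{j\geq1}(1+q^{2j-1})=\sum sc(n)q^n$. By Olsson \cite{olsson} and Garvan, Kim and Stanton \cite{gks}, together with the Jacobi triple product,
\begin{equation}\label{gf}
F_t(q):=\sum_{n\geq0}sc_t(n)q^n=\frac{X(q)}{X(q^t)^\epsilon}\prod_{j\geq1}(1-q^{2tj})^k=\sum_{m\in\Z^k}q^{Q_t(m)},
\end{equation}
where $Q_t(m):=\sum_{i=1}^k\bigl(tm_i^2+(t+1-2i)m_i\bigr)$. The equation $Q_t(m)=n$ can be written
\begin{equation}\label{squares}
\sum_{i=1}^k\Bigl(m_i+\frac{t+1-2i}{2t}\Bigr)^2=\frac Mt .
\end{equation}
For $\omega\in\Q/\Z$ let $G(\omega)$ be the mean value of the periodic function $m\mapsto e(\omega Q_t(m))$.

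Put $q=e^{\pi i\tau}$. We use $\eta(\tau)=q^{1/12}\prod(1-q^{2j})$ and the Weber functions
\[ \ff=q^{-1/24}X(q),\qquad \ff_1=q^{-1/24}X(-q),\qquad \ff_2=\sqrt2\,q^{1/12}\prod_{j\geq1}(1+q^{2j}). \]
The group $\mathrm{SL}_2(\Z)$ permutes these up to roots of unity (see \cite{yuizagier}). If $\gamma$ sends the reduced fraction $h/c$ to $\infty$, then up to such a factor $\ff(\tau)$ equals $\ff_2(\gamma\tau)$ when $hc$ is odd, and $\ff(\gamma\tau)$ or $\ff_1(\gamma\tau)$ when $hc$ is even. By \eqref{gf},
\[ f_t(\tau):=q^{(t^2-1)/24}F_t(q)=\ff(\tau)\,\eta(t\tau)^k\,\ff(t\tau)^{-\epsilon}. \]
We have $sc_t(n)=\frac12\int F_t(q)q^{-n}\,d\tau$ along a horizontal segment of length $2$ at any height $y$, and the integrand has modulus $e^{\pi My}|f_t(\tau)|$. We always write $u:=ty$.

\subsection{A pointwise estimate}

Fix $0<y<\frac12$. Given a reduced fraction $h/c$ with $c\geq1$, write $\tau=h/c+iz$, where $\Re z=y$, and put
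\[ v:=\Re\frac1{c^2tz}=\frac{y}{c^2t|z|^2},\qquad\text{so that}\qquad |ctz|^{-\kappa}=(v/u)^{k/4}. \]
The \emph{arc} of $h/c$ is the set where $v>1$. Distinct arcs lie in distinct Ford discs, so they are disjoint. Call $h/c$ and its arc \emph{good} if $hc$ is even and $(c,t)=1$. Modulo $2$ there are at most $c$ good fractions with denominator $c$. Put $D_k:=1.22\cdot1.007^k$.

\begin{lem}\label{pointwise}
Let $k\geq5$. Off the good arcs, $|f_t(\tau)|\leq D_ku^{-k/4}$. On the arc of a good fraction $h/c$,
\[ F_t(q)e^{-\pi z(t^2-1)/24}=G(h/2c)(tz)^{-\kappa}(1+\delta), \]
where $|G(h/2c)|=c^{-\kappa}$ and
\[ 1+|\delta|\leq\exp\bigl(1.06e^{-\pi v}+1.01ke^{-2\pi v}\bigr)\leq D_k. \]
If $h/c$ is not good then $G(h/2c)=0$.
\end{lem}

\begin{proof}
Suppose that $\tau$ is equivalent under $\mathrm{SL}_2(\Z)$ to a point of height $Y\geq\sqrt3/2$. The product expansions at that point give
\begin{equation}\label{weber}
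(\Im\tau)^{1/4}|\eta(\tau)|\leq1.0044\,Y^{1/4}e^{-\pi Y/12},\quad |\ff(\tau)|\leq1.07e^{\pi Y/24},\quad |\ff(\tau)|^{-1}\leq0.763e^{\pi Y/12}.
\end{equation}
Apply this at $t\tau$. The maxima of $Y^{1/4}e^{-\pi Y/12}$ and $Y^{5/4}e^{-\pi Y/3}$ are below $0.77$ and $0.3575$, and $0.763\cdot1.0044^5\cdot0.3575<0.775^5$. Hence
\[ u^{k/4}|f_t(\tau)|\leq0.775^k|\ff(\tau)|. \]

Now let $Y=y/|c\tau-h|^2$ be the greatest height in the orbit of $\tau$. If $Y\leq t$, the right side is at most $1.07\cdot0.775^ke^{\pi(2k+1)/24}\leq D_k$. Otherwise $\tau$ is on the arc of $h/c$. If $hc$ is odd, then $|\ff(\tau)|\leq1.43e^{-\pi Y/12}<1$. If $(c,t)>1$, then $t\tau$ is equivalent to a point of height $W=(c,t)^2Y/t\geq4Y/t>4$, and \eqref{weber} gives
\[ u^{k/4}|f_t(\tau)|\leq1.07\bigl(1.0044W^{1/4}\bigr)^ke^{\pi W(t+8-8k)/96}\leq1.07\bigl(1.0044W^{1/4}e^{-\pi W/24}\bigr)^k<1. \]
This proves the first claim.

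If $h/c$ is good, move $h/c$ and $th/c$ to $\infty$. Up to real translations, $\tau$ and $t\tau$ go to $i/(c^2z)$ and $i/(c^2tz)$. The leading exponentials cancel because $t=2k+\epsilon$. What remains is a constant of modulus $c^{-\kappa}$, times $(tz)^{-\kappa}$, times
\[ X(q_1)X(q_2)^{-\epsilon}\prod_{j\geq1}(1-q_2^{2j})^k,\qquad |q_1|=e^{-\pi tv},\quad|q_2|=e^{-\pi v}. \]
Taking logarithms bounds $\delta$. Finally, for any $h/c$, the last series in \eqref{gf} shows that $(tz)^\kappa F_t(q)\to G(h/2c)$ as $z\downarrow0$. This identifies the constant when $h/c$ is good. Otherwise, together with the first claim, it shows that $G(h/2c)=0$.
\end{proof}

\subsection{Proof of Theorems \ref{stepone} and \ref{steptwo}}

We assume $n\geq10^5$ throughout, and begin by comparing main terms. For odd $t\geq11$ put $U:=(t-1)(t+2)/(4\pi M)$. From $\Gamma(\kappa+\frac12)\leq\kappa^{1/2}\Gamma(\kappa)$ and $(1+2/t)^\kappa\leq e^{1/2}$ we get
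\begin{equation}\label{ratiotwo}
\log\frac{P_{t+2}(n)}{P_t(n)}\geq-\frac12\log(eU)+\frac{t-3}4\log\Bigl(1+\frac{t+1}{6M}\Bigr).
\end{equation}
For even $t\geq14$ the indices $t$ and $t+1$ have the same $\kappa$, and
\begin{equation}\label{ratioone}
\log\frac{P_t(n)}{P_{t+1}(n)}\geq\frac t4\log\Bigl(1+\frac1t\Bigr)-\frac{t^2}{48M}.
\end{equation}

\subsubsection{The circle method}

For $k\geq5$ let $\Sing_t(n):=\sum_{\omega\in\Q/\Z}G(\omega)e(-n\omega)$. This converges absolutely by Lemma \ref{pointwise}.

\begin{lem}\label{circle}
The quantity $|sc_t(n)/P_t(n)-\Sing_t(n)|$ is at most the following.
\[
\begin{array}{c|ccc}
 & k=5 & k=6 & 7\leq k\leq15\\ \hline
n\geq10^5 & 1.52 & 0.21 & 0.09\\
n\geq10^7 & 0.48 & 0.021 & 0.001
\end{array}
\]
\end{lem}

\begin{proof}
Take $y=\kappa/(2\pi M)$. For $k\leq15$ and $v\geq1$ we have $v^{k/4}|\delta|\leq1.8v^{15/4}e^{-\pi v}<1$. So discarding $\delta$, and everything off the good arcs, costs at most $D_ke^{\pi My}u^{-k/4}$.

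The arc of $h/c$ is nonempty exactly when $c<u^{-1/2}$. Extend the integral over each such good arc to the whole line. We have $v\leq(x_c/x)^2$, where $x=\Im z$ and $x_c:=\sqrt u/(tc)$. So the extension costs at most $e^{\pi My}u^{-k/4}$ times
\[ \sum_{c<u^{-1/2}}\frac c2\int_\R\min\bigl(1,|x_c/x|^\kappa\bigr)\,dx\leq\frac{\kappa}{(\kappa-1)t}\leq\frac16. \]
The result is $P_t(n)$ times the part of $\Sing_t(n)$ with $c<u^{-1/2}$. The rest of $\Sing_t(n)$ is at most $\sum_{c\geq u^{-1/2}}c^{1-\kappa}\leq2.01u^{\kappa/2-1}$. Altogether the quantity in the lemma is at most
\[ \Bigl(\bigl(D_k+\tfrac16\bigr)\frac t\pi\,\Gamma(\kappa)e^{\kappa/2}(\kappa/2)^{1-\kappa}+2.01\Bigr)\Bigl(\frac{t\kappa}{2\pi n}\Bigr)^{\kappa/2-1}. \]
The first factor is below $18.64$, $25.8$ and $34.7$ for $k=5,6,7$, and below $225$ for $k\leq15$. The table follows.
\end{proof}

\subsubsection{The singular series}

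By Lemma \ref{pointwise},
\begin{equation}\label{trivial}
|\Sing_t(n)-1|\leq\sum_{c\geq2,\ (c,t)=1}c^{1-\kappa}.
\end{equation}
Three indices need more than this.

\begin{lem}\label{singular}
We have $\Sing_{11}(n)\geq5/\pi^2$, $\Sing_{14}(n)\geq0.95$ and $\Sing_{15}(n)\leq1.187$.
\end{lem}

\begin{proof}
Here $k$ is odd. By the Chinese remainder theorem $\Sing_t=\prod_p\delta_p$, where $\delta_p=\sum_{j\geq0}\mathcal A(p^j)$ and $\mathcal A(b)$ is the real number contributed by the $\omega$ of exact denominator $b$. If $p\mid t$ then $\delta_p=1$. If $p\nmid t$, then $N:=M/t$ and the shifts in \eqref{squares} are $p$-adic integers. So for $b=p^j$,
\[ \mathcal A(b)=\sum_{a\in(\Z/b\Z)^\times}S(a,b)^k\,e(-aN/b),\qquad S(a,b):=\frac1b\sum_{m\bmod b}e(am^2/b). \]

Let $p$ be odd. For even $j$, $\mathcal A(p^j)$ is $p^{-j\kappa}$ times a Ramanujan sum. For odd $j$ it has modulus $p^{j-1/2-j\kappa}$ if $p^{j-1}\,\|\,N$, and vanishes otherwise. Thus only the term with $p^{j-1}\,\|\,N$ can be negative, and $\delta_p\geq1-p^{1/2-\kappa}$.

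Let $p=2$. Then $S(a,2)=0$, while $S(a,2^j)$ equals $2^{-j/2}(1+i^a)$ for even $j\geq2$ and $2^{(1-j)/2}e(a/8)$ for odd $j\geq3$. Hence $|\mathcal A(4)|=2^{1/2-\kappa}$ and $|\mathcal A(2^j)|\leq2^{(j-1)(1-\kappa)}$. If $N$ is odd then $\mathcal A(2^j)=0$ for $j\geq4$, and if $N$ is even then $\mathcal A(8)=0$. In either case $|\delta_2-1|\leq2^{1/2-\kappa}+4^{1-\kappa}$.

It follows that $\Sing_{11}\geq\frac58\prod_{p>2}(1-p^{-2})$, that $\Sing_{14}\geq\prod_{p>2}(1-p^{-3})$, and that
\[ \Sing_{15}\leq\frac{37}{32}\Bigl(1+\sum_{c\geq7,\ c\text{ odd}}c^{-5/2}\Bigr)\leq\frac{37}{32}\cdot1.026.\qedhere \]
\end{proof}

\subsubsection{Small $t$: the range $t<30$}

First let $t=9$ and $n\geq10^7$. Lemmas \ref{circle} and \ref{singular} give $sc_{11}(n)\geq0.026P_{11}(n)\geq0.00085n^{3/2}$. By \eqref{squares}, $sc_9(n)$ counts the vectors in $\Z^4$ congruent to $(4,3,2,1)$ modulo $9$ with sum of squares $N:=9n+30$. Their images under the $384$ signed permutations are all distinct. Jacobi's four-square theorem therefore gives
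\[ sc_9(n)\leq\frac{8\sigma(N)}{384}\leq\frac N{48}\Bigl(2+\frac12\log N\Bigr)<0.0007n^{3/2}<sc_{11}(n). \]

For odd $t\geq11$ we combine Lemma \ref{circle} with \eqref{ratiotwo} and \eqref{trivial}. If $t=11$, then $sc_{11}\leq4.2P_{11}$, $sc_{13}\geq0.14P_{13}$ and $P_{13}\geq59P_{11}$. If $13\leq t\leq29$, then $sc_t\leq1.9P_t$, $sc_{t+2}\geq0.5P_{t+2}$ and $P_{t+2}\geq23P_t$. In both cases $sc_{t+2}>sc_t$.

Now let $t$ be even and $n\geq10^7$. By \eqref{ratioone} and Lemmas \ref{circle} and \ref{singular},
\[ sc_{15}\leq1.188\cdot0.786P_{14}<0.949P_{14}\leq sc_{14}. \]
For $16\leq t\leq28$, \eqref{trivial} gives $\Sing_{t+1}\leq\zeta(3)$ and $\Sing_t\geq2-\frac78\zeta(3)$. Hence
\[ sc_{t+1}\leq1.204\cdot0.785P_t<0.947P_t\leq sc_t. \]

\subsubsection{Intermediate $t$: the range $30\leq t<800$}

We claim that
\begin{equation}\label{middle}
|sc_t(n)/P_t(n)-1|\leq0.06\qquad(15\leq k\leq400).
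\end{equation}
Take $y=\kappa/(\pi M)$. Then $P_t(n)=\frac y2e^\kappa u^{-\kappa}J$, where $J:=2\pi\kappa^{\kappa-1}e^{-\kappa}/\Gamma(\kappa)$. Stirling's formula and the log-convexity of $\Gamma$ give
\[ J\geq\sqrt{2\pi/\kappa}\;e^{-1/(12\kappa)},\qquad\int_\R(1+\xi^2)^{-\kappa/2}\,d\xi\leq\sqrt{2\pi/(\kappa-2)}\leq1.19J. \]
The arithmetic--geometric mean inequality gives $M\geq129t$, so $1.6u\leq k/506$.

Shorten the good arcs to the sets where $v\geq1.6$. On these $|\delta|\leq0.025$. Relative to $P_t(n)$, discarding $\delta$ on the arc of $0$ costs at most $0.025\cdot1.19<0.03$. The other shortened arcs contribute at most $1.025\cdot1.19\,(\zeta(13/2)-1)<0.015$. Elsewhere $|f_t|\leq D_k(1.6/u)^{k/4}$. This region, together with the extension of the arc of $0$ to the whole line, costs at most
\[ \frac{3.2tD_k+\pi}{J}(1.6u)^{k/4-1}\leq2.4\,k^{3/2}\,1.007^k\,(k/506)^{k/4-1}. \]
The last expression is log-convex in $k$, and is below $0.01$ at $k=15$ and at $k=400$. This proves \eqref{middle}.

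For $30\leq t<800$ we have $t^2/M\leq5.06$ and $U\leq0.41$. The right side of \eqref{ratiotwo} is then at least $-\frac12\log(eU)+0.47U>0.13$. The right side of \eqref{ratioone} is at least $0.245-0.106>0.13$. Since $\log(1.06/0.94)<0.13$, both theorems follow in this range.

\subsubsection{The saddle point}

For $\Re w>0$ put
\begin{align*}
\ell(w)&:=\sum_{j\geq1}\log(1-e^{-2\pi jw})=-\sum_{j\geq1}\frac{\sigma(j)}je^{-2\pi jw},\\
g(w)&:=(w\ell(w))'=\sum_{j\geq1}\frac{\sigma(j)}j(2\pi jw-1)e^{-2\pi jw},\\
\psi(w)&:=\log\sum_{m\in\Z}e^{-\pi m^2w}=\sum_{j\geq1}(-1)^{j-1}a_je^{-\pi jw}.
\end{align*}
Here $a_j=2\sum_{m\mid j,\ m\text{ odd}}1/m$, so $a_1=a_2=2$ and $a_j\leq j$ for $j\geq2$. On the positive axis $\ell$ is increasing and concave, and $\psi$ is decreasing and convex. The modular transformations read
\begin{equation}\label{dual}
\begin{gathered}
A(w):=\frac\pi{12w}+\ell(w)=-\frac12\log w+\frac{\pi w}{12}+\ell(1/w),\qquad\psi(w)=-\frac12\log w+\psi(1/w),\\
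g(w)=-\frac12\log w-\frac12+\frac{\pi w}6+g^*(w),\qquad g^*(w):=-\sum_{j\geq1}\frac{\sigma(j)}j\Bigl(1+\frac{2\pi j}w\Bigr)e^{-2\pi j/w}.
\end{gathered}
\end{equation}
Let $R_t:=\frac t2\ell-\frac\epsilon2\psi$ and $w=tz$. Then
\[ F_t(e^{-\pi z})=X(e^{-\pi z})e^{R_t(w)}=X(e^{-\pi/z})e^{L(z)-\pi z/24}, \]
where
\begin{equation}\label{L}
L(z):=\frac\pi{24z}+R_t(w)=-\kappa\log w+\frac{\pi tw}{24}+R_t(1/w).
\end{equation}

Suppose that $800\leq t\leq n/2$, and put $\nu:=n-t-\frac1{24}$. We have $L'(y)\to-\infty$ as $y\to0$, and $L'(y)\geq-\pi/(24y^2)$. So we may choose $y>0$ with $L'(y)=-\pi\nu$, and then
\[ 1/y\geq\sqrt{24\nu}\geq1095. \]
For an integer $t'$ with $t<t'\leq1.0025t$, and for $z=y(1+i\xi)$ with $|\xi|\leq\frac12$, define
\begin{gather*}
\Lambda(\xi):=L(z)-L(y)+\pi\nu(z-y),\qquad\Delta(z):=R_{t'}(t'z)-R_t(tz),\\
H(\xi):=X(e^{-\pi/z})\,e^{\pi w}\bigl(e^{\Delta(z)}-1\bigr),\qquad I:=\int_{-1/2}^{1/2}e^{\Lambda(\xi)}H(\xi)\,d\xi.
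\end{gather*}
Note that $I$ is real and that $|X(e^{-\pi/z})-1|\leq e^{-2/y}$.

\begin{prop}\label{saddle}
We have $sc_{t'}(n)-sc_t(n)=\frac y2e^{L(y)+\pi\nu y}(I+\Err)$, where
\[ |\Err|\leq\begin{cases}4te^{-0.023t}\,e^{\pi u}\bigl(1+e^{\Delta(y)}\bigr)&u\leq0.8,\\ 0.18y^{-2}e^{-0.0208/y}&u>0.8.\end{cases} \]
If $H_0\neq0$ is real and $|H(\xi)-H_0|\leq(\alpha+\beta|\xi|)|H_0|$ for $|\xi|\leq\frac12$, then
\[ \frac I{H_0}\geq\begin{cases}t^{-1/2}\bigl(5-5.85\alpha-(15+10.9\beta)t^{-1/2}\bigr)&u\leq0.8,\\ y^{1/2}\bigl(4.89-6.75\alpha-(40.5+14.5\beta)y^{1/2}\bigr)&u>0.8.\end{cases} \]
\end{prop}

\begin{proof}
The difference equals $\frac12\int_{-1}^1(F_{t'}-F_t)(e^{-\pi z})e^{\pi nz}\,dx$ with $z=y+ix$. The range $|x|\leq y/2$ gives $I$, and the remaining set $\mathfrak m$ defines $\Err$.

Let $u\leq0.8$. Let $r\in\{t,t'\}$, and for this paragraph let $k$, $\kappa$ and $u$ refer to $r$, so that $u\leq0.802$. By Lemma \ref{pointwise},
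\begin{align*}
\frac1y\int_{\mathfrak m}|f_r(iz)|\,dx&\leq D_ku^{-\kappa}\Bigl(2ru^{k/4-1}+\int_{|\xi|\geq1/2}(1+\xi^2)^{-k/4}d\xi+\pi\sum_{c\geq2}c^{1-\kappa}\Bigr)\\
&\leq D_ku^{-\kappa}(2r+7)\,0.802^{k/4-1}.
\end{align*}
Since $|R_r(1/u)|\leq0.0002r+0.021$, this is at most $4te^{-0.023t}u^{-\kappa}e^{R_r(1/u)}$. Adding the bounds for $t$ and $t'$ and using \eqref{L} gives the first estimate for $\Err$.

Let $u>0.8$. For $x\in\mathfrak m$, either the greatest height in the orbit of $iz$ is at most $0.8/y$, or it is attained at a fraction with $hc$ odd. Either way $|\ff(iz)|\leq1.07e^{\pi/(30y)}$. Both $|R_t(tz)|$ and $|R_{t'}(t'z)|$ are at most
\[ \mu:=0.505\,\frac uy\,e^{-2\pi u}+1.1e^{-\pi u}, \]
and we have $\mu\leq0.00266/y+0.09$ and $\mu e^{\pi u}\leq0.034/y$. Therefore
\[ |\Err|\leq\frac2y\cdot1.07e^{-\pi/(120y)}\cdot2\mu e^{\pi u}e^{2\mu}\leq0.18y^{-2}e^{-0.0208/y}. \]

We turn to $I$. Put $K:=y^2L''(y)$. We claim that for $|\xi|\leq\frac12$,
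\begin{equation}\label{gauss}
\Re\Lambda(\xi)\leq-\lambda\xi^2,\qquad|\Lambda(\xi)+K\xi^2/2|\leq C|\xi|^3,\qquad K\leq K_0,
\end{equation}
where $(\lambda,C,K_0)$ is $(0.092t,\,0.124t,\,0.251t)$ if $u\leq0.8$, and $(0.069/y,\,0.192/y,\,\pi/(12y))$ if $u>0.8$. To prove this, set
\[ S_m(v):=\frac t2\sum_{j\geq1}\frac{\sigma(j)}j(2\pi jv)^me^{-2\pi jv}+\frac12\sum_{j\geq1}a_j(\pi jv)^me^{-\pi jv}. \]

If $u>0.8$, use the first form of \eqref{L}. The term $\pi/(24z)$ contributes $-\frac\pi{24y}\frac{\xi^2}{1+i\xi}$ to $\Lambda$, and $|\partial_\xi^mR_t(w)|\leq S_m(u)$. Writing $t=u/y$ and using that $u^{m+1}e^{-2\pi ju}$ decreases, we find
\[ S_2(u)\leq0.069/y+0.8\leq0.07/y,\qquad S_3(u)\leq0.361/y+2.6\leq0.364/y. \]
Taylor's theorem gives the first two claims, and $R_t''(u)<0$ gives the third.

If $u\leq0.8$, use the second form. The logarithm contributes $-\kappa(\log(1+i\xi)-i\xi)$, whose real part is at most $-0.111t\xi^2$. For $\rho=\pi j/w$, the first three $w$-derivatives of $e^{-\rho}$ are
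\[ w^{-1}\rho e^{-\rho},\qquad w^{-2}\rho(\rho-2)e^{-\rho},\qquad w^{-3}\rho(\rho^2-6\rho+6)e^{-\rho}. \]
Here $\Re\rho\geq\pi j$ and $|u\rho/w|=\Re\rho$, so $|\partial_\xi^me^{-\rho}|\leq(\Re\rho)^me^{-\Re\rho}$ for $m\leq3$. Thus $|\partial_\xi^mR_t(1/w)|\leq S_m(1)$, where
\[ S_2(1)\leq0.0373t+0.52\leq0.038t,\qquad S_3(1)\leq0.237t+1.91\leq0.24t. \]
Again Taylor's theorem gives the first two claims. The term $\ell(1/w)$ contributes negatively to $K$, so $K\leq\kappa+0.52$. This proves \eqref{gauss}.

It follows that $K\geq2\lambda$ and $|e^\Lambda-e^{-K\xi^2/2}|\leq C|\xi|^3e^{-\lambda\xi^2}$. Hence
\[ \frac I{H_0}\geq\sqrt{\frac{2\pi}{K_0}}-\frac{2e^{-\lambda/4}}\lambda-\frac C{\lambda^2}-\frac\beta\lambda-\alpha\sqrt{\frac\pi\lambda}. \]
Since $\lambda\geq73$, this gives the stated bounds.
\end{proof}

\subsubsection{Large $t$: the range $800\leq t\leq n/2$}

For Theorems \ref{steptwo} and \ref{stepone} respectively, we have
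\[ \Delta(z)=\frac12\int_t^{t+2}\bigl(g(rz)-z\psi'(rz)\bigr)dr,\qquad\Delta(z)=\frac12\int_t^{t+1}g(rz)\,dr-\frac12\psi((t+1)z). \]
We find admissible $H_0,\alpha,\beta$ in four cases. In the first two we take $H_0:=e^{\pi u}(e^{\Delta(y)}-1)$. For this choice, if $|\partial_\xi\Delta|\leq B$, the triangle inequality allows
\begin{equation}\label{beta}
\alpha=0.001,\qquad\beta=\pi u+\frac{2(e^{B/2}-1)}{|1-e^{-\Delta(y)}|},
\end{equation}
where $\alpha$ absorbs the factor $X(e^{-\pi/z})$ as long as $\beta\leq e^{1/y}$.

\emph{Case 1: $t$ odd, $u\leq0.5$.} By \eqref{dual}, $g$ decreases on $(0,0.502]$, so $\Delta(y)\geq g(0.502)>0.1$. The elementary terms in \eqref{dual} contribute at most $\sup_r|\frac12-\frac{\pi rz}6|\leq\frac12$ to $|\partial_\xi\Delta|$. The series contribute less than $0.01$, because $\Re(1/(rz))\geq1.59$. So $H_0>0$, $B=0.51$ and $\beta\leq8$.

\emph{Case 2: $t$ even, $u\leq0.8$.} On $(0,0.801]$ the function
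\[ \psi(v)-g(v)=\frac12-\frac{\pi v}6+\psi(1/v)-g^*(v) \]
has derivative at most $-\frac\pi6+0.24<0$, and its value at $0.801$ exceeds $0.122$. Also $|vg'(v)|\leq\frac12$ there. Hence $\Delta(y)\leq-0.061+\frac1{4t}<-0.06$. The logarithms in \eqref{dual} cancel in $\partial_\xi\Delta$. Since $\Re(1/(rz))\geq0.998$, the linear term, $g^*$ and the dual series for $\psi$ give $|\partial_\xi\Delta|\leq\frac12(0.42+0.09+0.30)$. So $H_0<0$, $B=0.41$ and $\beta\leq10$.

\emph{Case 3: $t$ odd, $u>0.5$.} Put
\[ q_0:=e^{-\pi u},\qquad H_1:=(2\pi u-1)q_0,\qquad H_2:=2\pi y,\qquad H_0:=H_1+H_2>0. \]
We compare $e^{\pi w}\Delta$ with $\widetilde H:=(2\pi w-1)e^{-\pi w}+2\pi z$, which arises from the terms $j=1$ of $g$ and $\psi'$ at $r=t$. We use $|z|\leq1.12y$ and
\[ |2\pi w-1|\leq1.25(2\pi u-1),\qquad|2\pi w-3|\leq|2\pi w-2|\leq1.12(2\pi u-1). \]
Replacing $r$ by $t$ in the terms $j=1$ costs at most $7.9yH_1+4yH_2$. The terms $j\geq2$ of $g$ and of $\psi'$ contribute respectively at most
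\[ 2.24\pi u\sum_{j\geq2}\sigma(j)q_0^{2j-1}\leq5.3q_0^2H_1,\qquad1.12\pi y\sum_{j\geq2}j^2q_0^{j-1}\leq11.4yH_1. \]
So $|e^{\pi w}\Delta-\widetilde H|\leq(5.3q_0^2+0.018)H_0$. As $|\widetilde H|\leq1.25H_0$, we get $|\Delta|\leq1.5q_0H_0\leq0.141$, and then $|e^\Delta-1-\Delta|\leq0.525|\Delta|^2$. Therefore
\[ |H-\widetilde H|\leq\bigl(5.3q_0^2+0.02+1.2q_0H_0\bigr)H_0. \]
We may thus take $\alpha=0.4$ if $u\leq0.8$, and $\alpha=0.09$ if $u>0.8$.

Differentiating $\widetilde H$ gives $|\widetilde H-H_0|\leq(1.12\pi uH_1+H_2)|\xi|$. For $u\leq0.8$ this allows $\beta=3$. For $u>0.8$ put $b:=\log(1/H_2)>5$ and $m:=\pi u-b$. If $m>0$ then
\[ mH_1=m(2b-1+2m)e^{-m}H_2\leq\Bigl(\frac{2b-1}e+\frac8{e^2}\Bigr)H_2, \]
and the same bound is trivial if $m\leq0$. Hence $1.12\pi uH_1+H_2\leq1.2bH_0$, and we may take $\beta=1.2\log(1/(2\pi y))$.

\emph{Case 4: $t$ even, $u>0.8$.} In the notation of Case 3, $|e^{\pi w}g(rz)|\leq(1.25+5.3q_0^2)H_1\leq0.422$, and
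\[ \bigl|\tfrac12e^{\pi w}\psi((t+1)z)-1\bigr|\leq\pi|z|+\tfrac12\sum_{j\geq2}jq_0^{j-1}\leq0.096. \]
So $|e^{\pi w}\Delta+1|\leq0.31$ and $|\Delta|\leq0.107$. It follows that $|H+1|\leq0.4$, and we take $H_0=-1$, $\alpha=0.4$, $\beta=0$.

Now insert these values in Proposition \ref{saddle}, recalling that $t\geq800$ and $1/y\geq1095$. If $u\leq0.8$ we get $I/H_0\geq\frac13t^{-1/2}$. Here $e^{\pi u}(1+e^{\Delta(y)})\leq83|H_0|$, because $|\Delta(y)|\geq0.06$ in Cases 1 and 2, and $H_0\geq0.326$ in Case 3. Thus
\[ |\Err/H_0|\leq332te^{-0.023t}<\tfrac13t^{-1/2}. \]
If $u>0.8$ we get $I/H_0\geq\frac13y^{1/2}$. Here $|H_0|\geq2\pi y$, so
\[ |\Err/H_0|\leq0.03y^{-3}e^{-0.0208/y}<\tfrac13y^{1/2}. \]
In every case $sc_{t'}(n)-sc_t(n)$ has the sign of $H_0$, as required.

\subsubsection{The range $t>n/2$}\label{top}

Here we argue as in \cite{hanusanath}. By \eqref{gf},
\[ sc_t(n)=sc(n)-\epsilon\,sc(n-t). \]
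Since $sc(m)>0$ for all $m\geq0$ other than $2$, Theorem \ref{stepone} follows.

For Theorem \ref{steptwo} we need $sc(m)>sc(m-2)$ for $m=17$ and for $m\geq19$. Recall that $sc(m)$ counts partitions of $m$ into distinct odd parts. Adding $2$ to the largest part is an injection, and it misses every partition whose two largest parts differ by $2$. Such a partition of $m$ exists: take the parts $2j+1$ and $2j-1$, followed by nothing, by $1$, by $5,1$, or by $3$, according as $m\equiv0,1,2,3\pmod4$. This completes the proof of both theorems. \qed

\subsection{Proof of Theorem \ref{pairs}}

By \eqref{squares} and the classical bounds for sums of squares, $sc_t(n)\ll_{t,\varepsilon}n^{\max(\kappa-1,0)+\varepsilon}$. In the other direction, Alpoge \cite{alpoge} proved that
\[ sc_t(n)\gg_tn^{\kappa-1}\quad(t=8\text{ or }t\geq10),\qquad sc_6(n)\gg_\varepsilon n^{1/2-\varepsilon}, \]
the last bound ineffectively. (See \cite{hansonjameson} for a correction to the ternary form used for $t=6$.) So the first condition is sufficient. The second is sufficient by Theorem \ref{stepone}.

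Conversely, $sc_t(n)$ vanishes infinitely often for $t=2,3,4,5,7,9$ (see \cite[\S\S3.2, 3.4]{hanusanath}), which excludes these $t$. For the other pairs we count lattice points. If $\rho_t/b$ is the proportion of $m\in(\Z/b\Z)^k$ with $Q_t(m)\equiv n_0\pmod b$, then as $N\to\infty$,
\begin{equation}\label{average}
\sum_{\substack{n\leq N\\ n\equiv n_0\ (\mathrm{mod}\ b)}}sc_t(n)=\bigl(\rho_t+o(1)\bigr)\frac{(\pi N/t)^\kappa}{b\,\Gamma(\kappa+1)}.
\end{equation}
Taking $b=1$ shows that $sc_s(n)>sc_t(n)$ infinitely often if $\lfloor s/2\rfloor>\lfloor t/2\rfloor$, or if $s$ is even and $t=s+1$.

It remains to show that $sc_{t+1}(n)>sc_t(n)$ infinitely often when $t=2k\leq12$. Since $(1+1/t)^\kappa<e^{1/4}<1.285$, it suffices by \eqref{average} to find a progression with $\rho_t=1$ and $\rho_{t+1}>1.285$. Take $b=4$ if $k\leq4$, $b=20$ if $k=5$, and $b=12$ if $k=6$.

Every prime factor of $b$ divides $t$. So $m_1\mapsto tm_1^2+(t-1)m_1$ permutes $\Z/b\Z$, and $\rho_t=1$. On the other hand $t+1$ is prime to $b$. By \eqref{squares}, the congruence for $t+1$ then asks that a sum of $k$ squares lie in a residue class, which we may choose freely.

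Modulo $4$ a sum of squares equals its number of odd terms. So the modulus $4$ can be made to contribute a factor of at least $2^{2-k}\binom k{\lfloor k/2\rfloor}$ to $\rho_{t+1}$. This is at least $\frac32$ for $k\leq4$, and is $\frac54$ for $k=5,6$. Moreover $1$ is a sum of five squares modulo $5$ in $650=\frac{26}{25}5^4$ ways, and a sum of six squares modulo $3$ in $252=\frac{28}{27}3^5$ ways. The numbers $\frac32$, $\frac54\cdot\frac{26}{25}$ and $\frac54\cdot\frac{28}{27}$ all exceed $1.285$. \qed

\subsection{Proof of Theorem \ref{crossing}}

Put $\Delta_0:=\frac12(dg-\psi)$. This tends to $+\infty$ as $u\to0$ and is negative for large $u$. We claim that $\Delta_0'<0$ at every positive zero.

For $u\leq\frac12$, \eqref{dual} gives $ug'(u)\leq-\frac12+\frac{\pi u}6<-0.23$ and $-u\psi'(u)\leq\frac12$, so $\Delta_0'(u)<0$. For $u\geq\frac12$, a termwise comparison gives $-g'\geq2\pi\frac{\pi-2}{\pi-1}g>\pi g$. Also, with $q_0=e^{-\pi u}$,
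\[ \pi\psi+\psi'\geq\pi q_0^2\Bigl(2-\sum_{j\geq3,\ j\text{ odd}}j(j-1)q_0^{j-2}\Bigr)>0. \]
Hence $\Delta_0'<-\pi\Delta_0$ there, and the claim follows. So $\Delta_0$ has exactly one positive zero $u_d$, and it is simple.

The series bounds in the proof of Proposition \ref{saddle} give $u^2A''(u)\geq\frac12-0.075$ for $u\leq0.8$, and $u^3A''(u)\geq\frac\pi6-0.138$ for $u\geq0.8$. So $-A'$ decreases from $\infty$ to $0$. Define
\begin{equation}\label{theta}
\theta_d:=\sqrt{-2\pi/A'(u_d)}.
\end{equation}
For example, $u_3\approx0.455$ and $\theta_3\approx2.74$.

Theorem \ref{pairs} handles bounded $t$, and \S\ref{top} handles $t>n/2$. So let $t\leq n/2$ be even and large in terms of $d$, and apply Proposition \ref{saddle} with $t'=t+d$. The saddle point equation reads
\begin{equation}\label{equation}
-A'(u)=2\pi\nu/t^2,
\end{equation}
so $u$ increases with $t$. Also
\[ \Delta(z)=\frac12\int_0^dg\bigl((1+r/t)w\bigr)\,dr-\frac12\psi\bigl((1+d/t)w\bigr). \]

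Fix a small $\varepsilon>0$ and a large $u^*$. If $u\geq u^*$, then $H=-1+O_d(ue^{-\pi u}+y)$, and the difference is negative as in Case 4.

Suppose that $u\leq u^*$ and $|u-u_d|\geq\varepsilon$. The functions $wg'(w)$ and $w\psi'(w)$ are bounded for $|\Im w|\leq\frac12\Re w$. So $\Delta(y)=\Delta_0(u)+O_d(1/t)$ and $\partial_\xi\Delta\ll_d1$. As $\Delta_0(u)$ is bounded away from $0$, the number $\beta$ in \eqref{beta} is bounded. For large $t$ and $n$, Proposition \ref{saddle} shows that the difference has the sign of $\Delta_0(u)$.

Finally suppose that $|u-u_d|\leq\varepsilon$, so that $t\asymp\sqrt n$ and $\Err$ is exponentially small in $t$. Now $\Lambda/t$ depends only on $(u,\xi)$. Up to an exponentially small error, $H$ is a smooth function of $(u,\xi,1/t)$. By \eqref{gauss}, Laplace's method applies uniformly in $u$ and gives
\[ \sqrt t\,(I+\Err)=I_0(u)+\frac{I_1(u)}t+O(t^{-2}),\qquad I_0(u):=\frac{2\sqrt\pi\,e^{\pi u}}{u\sqrt{A''(u)}}\bigl(e^{\Delta_0(u)}-1\bigr), \]
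with $I_1$ smooth. For small $\varepsilon$ we have $I_0'<0$ throughout this interval. By \eqref{equation}, replacing $t$ by $t+2$ increases $u$ by an amount $\asymp1/t$. This lowers $I_0(u)$ by an amount $\asymp1/t$, and changes the other terms by $O(t^{-2})$. So $\sqrt t\,(I+\Err)$ is strictly decreasing along the even $t$ in this interval.

The difference is therefore first positive and then negative, with at most one zero in between. Since $\varepsilon$ may be taken arbitrarily small, the change occurs at $u=u_d+o(1)$. By \eqref{theta} and \eqref{equation}, this means $t=(\theta_d+o(1))\sqrt n$. \qed

\end{document}
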